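\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Eigenfunctions of deformed CMS operators]{A short proof of the
basis theorem for polynomial eigenfunctions of deformed
Calogero-Moser-Sutherland operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Halln\"as' theorem that certain explicit series
form a basis of polynomial eigenfunctions of the deformed
Calogero-Moser-Sutherland operators. The eigenvalue equation comes from
the residue theorem, applied to a single rational function, and
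completeness comes from the Pieri rule. The series expansions of the
super Jack polynomials follow as well.
\end{abstract}

\maketitle

\section{Introduction}
Our aim in this paper is to simplify the proof of the main result of
Halln\"as \cite[Theorem 6.1]{Hal}. That result provides a basis of
polynomial eigenfunctions, given by explicit series, for a family of
deformed Calogero-Moser-Sutherland (CMS) operators.

To describe this family we start in one variable. The Hermite, Laguerre,
Jacobi and Bessel polynomials are eigenfunctions of operators
$\alpha(x)\partial_x^2+\beta(x)\partial_x$ with
\begin{equation*}
  \alpha(x)=\alpha_2x^2+\alpha_1x+\alpha_0,\qquad
  \beta(x)=\beta_1x+\beta_0.
\end{equation*}
Fix any two such polynomials, a parameter $\theta\neq0$ and a pair of
non-negative integers $\bar n=(n,\tilde n)$. We take variables
$x=(x_1,\ldots,x_{n+\tilde n})$ and give $x_i$ the weight $w_i=1$ if
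$i\leq n$ and $w_i=-1/\theta$ if $i>n$. The corresponding deformed CMS
operator is
\begin{equation}\label{L}
  \mathcal L=\sum_i\frac{\alpha(x_i)}{w_i}\partial_{x_i}^2
  +\sum_i\Big(\beta(x_i)+(1+\theta w_i)\alpha'(x_i)
  +2\theta\sum_{k\neq i}\frac{w_k\alpha(x_i)}{x_i-x_k}\Big)\partial_{x_i}.
\end{equation}
This is the operator $\mathcal L_{\bar n}$ of \cite{Hal}. Operators of
this kind go back to Chalykh, Feigin and Veselov \cite{CFV} and to
Sergeev \cite{Ser}; see also Sergeev and Veselov \cite{SV1,SV2}.

Following a method of Langmann \cite{Lan}, one seeks eigenfunctions of
$\mathcal L$ as linear combinations of the coefficients $f_a(x)$ of a
generating function in auxiliary variables. Two facts are needed: a
formula for $\mathcal Lf_a$, and a triangular expansion of $f_a$ in
super Jack polynomials. In \cite{Hal} the first is obtained from five
identities for a Cauchy kernel, followed by a long conjugation of the
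operators involved. The second is obtained from a Cauchy identity for
the super Jack polynomials and a study of their monomial expansion,
which uses skew Jack functions and duality. Halln\"as and Langmann
\cite{HL} reach the required kernel identity by computing the ground
state of a Schr\"odinger operator with arbitrary masses, sorting the
result into one-, two- and three-body terms. Atai and Langmann \cite{AL}
treat the trigonometric case with vertex operators. A different
construction of eigenfunctions, by restriction from the algebra of
symmetric functions, is given by Desrosiers and Halln\"as \cite{DH}.

We prove each of the two facts in one step. For the first we write down
a rational function of one variable. Its residues at the $x_i$ give
$\mathcal L$, and its residues at the auxiliary variables give the dual
operator, already in the form that is needed. This works for all
$\alpha$ and $\beta$ at once, and no conjugation or three-body term
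arises. For the second we note that $f_a$ is, up to lower terms, a
product of one-row and one-column Jack functions, and we multiply out
with the Pieri rule. Besides this rule we quote only the theorem of
Sergeev and Veselov that the super Jack polynomials form a basis, which
is also a prerequisite in \cite{Hal}.

Both arguments draw on known ideas. Our rational function is modelled on
the cubic collective field Hamiltonian, see Awata et al.\ \cite{AMOS}
and \cite{AL}, evaluated on a sum of simple poles as in Abanov and
Wiegmann \cite{AW}. Residue arguments are customary for kernel
identities of difference operators; see e.g.\ \cite{AHL}. In the
non-deformed case, the comparison of $f_a$ with products of one-row
functions is found in \cite{Hal0}, and Cai and Jing \cite{CJ} study Jack
functions through such products. Filling a fat hook with horizontal and
then vertical strips is the device behind the hook Schur functions of
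Berele and Regev \cite{BR} and the tableau formula in \cite{SV2}.

The paper is organised as follows. Section 2 states the two results we
quote. Section 3 contains the residue argument and Section 4 the
application of the Pieri rule. In Section 5 we combine them to prove the
basis theorem. In Section 6 we deduce the series expansions of the super
Jack polynomials, and Section 7 contains some final remarks.

\section{Jack and super Jack polynomials}
From now on $\theta$ is neither zero nor a negative rational number. We
use the terminology of Macdonald \cite{Mac}, whose Jack parameter is
$1/\theta$, and identify a partition with its diagram. Let
$\Lambda=\mathbb C[p_1,p_2,\ldots]$ be the algebra of symmetric
functions, $P_\lambda$ the monic Jack functions, and define
$g_r,e_r\in\Lambda$ by
\begin{equation}\label{ge}
  \sum_{r\geq0}g_ry^r=\exp\Big(\theta\sum_{r\geq1}\frac{p_ry^r}{r}\Big),
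  \qquad
  \sum_{r\geq0}(-1)^re_ry^r=\exp\Big(-\sum_{r\geq1}\frac{p_ry^r}{r}\Big).
\end{equation}
For a square $\square=(i,j)$ we put
\begin{equation*}
  b_\lambda(\square)=
  \frac{\lambda_i-j+\theta(\lambda_j'-i+1)}{\lambda_i-j+1+\theta(\lambda_j'-i)}
  \quad\text{if }\square\in\lambda,\qquad
  b_\lambda(\square)=1\quad\text{otherwise}.
\end{equation*}
By our assumption on $\theta$ these numbers are finite and non-zero, and
the coefficients of $P_\lambda$ have no pole at $\theta$. A skew diagram
is a horizontal (vertical) strip if it has at most one square in each
column (row). We need the following Pieri rule; see Stanley \cite{Sta}
and \cite[VI (6.24) and Section VI.10]{Mac}.

\begin{proposition}[Stanley, Macdonald]\label{pieri}
Let $C$ and $R$ be the unions of the columns and of the rows,
respectively, that meet $\lambda/\mu$. Then
\begin{equation*}
  g_rP_\mu=\sum_\lambda P_\lambda\prod_{\square\in C}
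  \frac{b_\lambda(\square)}{b_\mu(\square)},\qquad
  e_rP_\mu=\sum_\lambda P_\lambda\prod_{\square\in C\setminus R}
  \frac{b_\lambda(\square)}{b_\mu(\square)},
\end{equation*}
where $\lambda/\mu$ runs over the horizontal strips with $r$ squares in
the first sum, and over the vertical strips with $r$ squares in the
second.
\end{proposition}

Let $\Lambda_{\bar n,\theta}$ be the algebra of polynomials in $x$ that
are symmetric in the first $n$ and in the last $\tilde n$ variables, and
whose derivative $\partial_{x_i}+\theta\partial_{x_k}$ vanishes on the
hyperplane $x_i=x_k$ whenever $i\leq n<k$. Define a homomorphism
$\varphi:\Lambda\to\Lambda_{\bar n,\theta}$ by
$\varphi(p_r)=\sum_iw_ix_i^r$. The super Jack polynomials of Kerov,
Okounkov and Olshanski \cite{KOO} are $SP_\lambda=\varphi(P_\lambda)$.
We write $H_{\bar n}$ for the set of partitions in the fat hook, i.e.,
with $\lambda_{n+1}\leq\tilde n$. The next result is Theorem 2 of
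\cite{SV2}, together with the surjectivity of $\varphi$ proved in
\cite{SV1}.

\begin{theorem}[Sergeev and Veselov]\label{sv}
The $SP_\lambda$ with $\lambda\in H_{\bar n}$ form a basis of
$\Lambda_{\bar n,\theta}$, and $SP_\lambda=0$ for
$\lambda\notin H_{\bar n}$.
\end{theorem}

\section{An identity for deformed CMS operators}
We fix a second pair of non-negative integers $\bar m=(m,\tilde m)$, set
$M=m+\tilde m$, and introduce variables $z=(z_1,\ldots,z_M)$ with
weights $v_j=1$ for $j\leq m$ and $v_j=-1/\theta$ for $j>m$. The only
property of the weights used in this section is that
\begin{equation}\label{quad}
  \theta w^2+(1-\theta)w=1\qquad\text{for }w\in\{1,-1/\theta\}.
\end{equation}
On the set where all $x_i$ and $z_j$ are distinct we consider any local
branch of
\begin{equation*}
  \Psi=\prod_{j<l}(z_l-z_j)^{\theta v_jv_l}
  \prod_{i,j}(z_j-x_i)^{-\theta w_iv_j}.
\end{equation*}
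With $\gamma(t)=\beta(t)+\alpha'(t)=\gamma_1t+\gamma_0$ we define
\begin{equation*}
  \mathcal H=\sum_j\Big(\frac1{v_j}\partial_{z_j}\alpha(z_j)\partial_{z_j}
  -\gamma(z_j)\partial_{z_j}\Big)
  +\theta(1-\theta)\sum_{j<l}v_jv_l
  \frac{\alpha(z_j)+\alpha(z_l)}{(z_j-z_l)^2}.
\end{equation*}
The following is a form of the kernel identities of \cite{HL,Hal}.

\begin{proposition}\label{identity}
There is a constant $c$ such that $\mathcal L\Psi=(\mathcal H+c)\Psi$.
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to a term independent of $x$ and $z$.
The function $\Psi$ is homogeneous and translation invariant, so it is
an eigenfunction of
$\sum_i\gamma(x_i)\partial_{x_i}+\sum_j\gamma(z_j)\partial_{z_j}$. We
may therefore assume that $\gamma=0$. Let
\begin{equation*}
  \rho(t)=\sum_i\frac{w_i}{t-x_i},\qquad
  \sigma(t)=\sum_j\frac{v_j}{t-z_j}.
\end{equation*}
Let $\rho_i$ and $\sigma_j$ be the same sums without the $i$th and $j$th
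term, respectively, and put $\tau_j=\sigma_j-\rho$. Then
\begin{equation}\label{logder}
  \partial_{x_i}\Psi=-\theta w_i\sigma(x_i)\Psi,\qquad
  \partial_{z_j}\Psi=\theta v_j\tau_j(z_j)\Psi,
\end{equation}
and $\mathcal L=\sum_i\mathcal L_i$ with
$\mathcal L_i=w_i^{-1}\alpha(x_i)\partial_{x_i}^2
+\theta(w_i\alpha'+2\alpha\rho_i)(x_i)\partial_{x_i}$. We apply the
residue theorem to
\begin{equation*}
  \Omega(t)=\frac{\theta^2}{3}\alpha\big((\sigma-\rho)^3+\rho^3\big)
  +\theta(1-\theta)\alpha\sigma'\rho .
\end{equation*}
Since $\deg\alpha\leq2$, we have $\Omega=c'/t+O(t^{-2})$ at infinity,
with $c'$ independent of $x$ and $z$. Hence the sum of the residues at
the points $x_i$ and $z_j$ is $\equiv0$.

At $t=x_i$ the function $\sigma$ is regular and
$\rho=w_i/(t-x_i)+\rho_i$. The first term of $\Omega$ equals
$\theta^2\alpha(\sigma^3/3-\sigma^2\rho+\sigma\rho^2)$. With all
functions evaluated at $x_i$, \eqref{quad} and \eqref{logder} give
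\begin{align*}
  \Res_{t=x_i}\Omega
  &=\theta^2\big(-w_i\alpha\sigma^2+2w_i\alpha\sigma\rho_i
  +w_i^2(\alpha\sigma)'\big)+\theta(1-\theta)w_i\alpha\sigma'\\
  &=\alpha\big(\theta\sigma'-\theta^2w_i\sigma^2\big)
  +\theta^2w_i\sigma\big(w_i\alpha'+2\alpha\rho_i\big)
  =-\Psi^{-1}\mathcal L_i\Psi.
\end{align*}

At $t=z_j$ the function $\rho=\sigma_j-\tau_j$ is regular and
$\sigma-\rho=v_j/(t-z_j)+\tau_j$. With all functions evaluated at $z_j$,
the same two equations give
\begin{align*}
  \Res_{t=z_j}\Omega
  &=\theta^2\big(v_j\alpha\tau_j^2+v_j^2(\alpha\tau_j)'
  +\tfrac13v_j^3\alpha_2\big)-\theta(1-\theta)v_j(\alpha\rho)'\\
  &\equiv\theta^2v_j\alpha\tau_j^2+\theta(\alpha\tau_j)'
  -\theta(1-\theta)v_j(\alpha\sigma_j)'\\
  &=\Psi^{-1}v_j^{-1}\partial_{z_j}\alpha(z_j)\partial_{z_j}\Psi
  -\theta(1-\theta)v_j(\alpha\sigma_j)'.
\end{align*}
Finally,
\begin{equation*}
  -\sum_jv_j(\alpha\sigma_j)'(z_j)=\sum_{j<l}v_jv_l
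  \Big(\frac{\alpha(z_j)+\alpha(z_l)}{(z_j-z_l)^2}
  -\frac{\alpha'(z_j)-\alpha'(z_l)}{z_j-z_l}\Big),
\end{equation*}
where the last quotient is the constant $2\alpha_2$. The sum of the
residues is thus $\equiv\Psi^{-1}(\mathcal H-\mathcal L)\Psi$, which
proves the statement.
\end{proof}

\section{The polynomials $f_a$}
We now introduce the polynomials of \cite{Lan,HL,Hal}, written in terms
of $z_j=1/y_j$, and expand them in super Jack polynomials. Their
dependence on $\bar m$ is left out of the notation.

\begin{definition}
The polynomials $f_a(x)$, $a\in\mathbb Z^M$, are the coefficients of the
Laurent expansion
\begin{equation}\label{fdef}
  \prod_{j<l}(1-z_j/z_l)^{\theta v_jv_l}
  \prod_{i,j}(1-x_i/z_j)^{-\theta w_iv_j}=\sum_af_a(x)z^{-a}
\end{equation}
in the region $\max_i|x_i|<|z_1|<\cdots<|z_M|$.
\end{definition}

Let $\epsilon_1,\ldots,\epsilon_M$ be the standard basis of
$\mathbb Z^M$, let $|a|=a_1+\cdots+a_M$, and order $\mathbb Z^M$ by
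\begin{equation*}
  a\preceq b\iff a_j+\cdots+a_M\leq b_j+\cdots+b_M\quad\text{for all }j.
\end{equation*}
Each set $\{b:0\preceq b\preceq a\}$ is finite. We cut the fat
$\bar m$-hook into pieces $S_1,\ldots,S_M$: for $j\leq m$ the piece
$S_j$ is row $j$, and $S_{m+J}$ is the part of column $J$ below row $m$.
A partition $\lambda\in H_{\bar m}$ is determined by the vector
\begin{equation*}
  \hat\lambda=\big(|\lambda\cap S_1|,\ldots,|\lambda\cap S_M|\big)\succeq0,
\end{equation*}
which is denoted $\varphi(\lambda)$ in \cite{Hal}. We also need the
non-zero number
\begin{equation*}
  \kappa_\lambda=(-1)^{\lambda_{m+1}+\lambda_{m+2}+\cdots}
  \prod_{(i,j)\in\lambda,\ i\leq m}b_\lambda(i,j).
\end{equation*}

\begin{lemma}\label{triangular}
Each $f_a$ is a linear combination of the $SP_\mu$ with
$\mu\in H_{\bar n}\cap H_{\bar m}$, $|\mu|=|a|$ and $\hat\mu\preceq a$.
If $a=\hat\lambda$ with $\lambda\in H_{\bar n}\cap H_{\bar m}$, then the
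coefficient of $SP_\lambda$ is $\kappa_\lambda$. In particular, $f_0=1$,
and $f_a=0$ unless $a\succeq0$.
\end{lemma}

\begin{proof}
Put $G_a=\prod_{j\leq m}g_{a_j}\prod_{j>m}(-1)^{a_j}e_{a_j}$, with
$G_a=0$ if some $a_j$ is negative. By \eqref{ge}, the second product in
\eqref{fdef} is $\sum_a\varphi(G_a)z^{-a}$. The first product is a power
series with constant term $1$ in the monomials
$z^{-(\epsilon_l-\epsilon_j)}$, $j<l$, and
$\epsilon_l-\epsilon_j\succ0$. Hence $f_a-\varphi(G_a)$ is a finite
linear combination of the $\varphi(G_b)$ with $b\prec a$ and $|b|=|a|$.
In view of Theorem \ref{sv}, it suffices to prove the statement with
$G_a$, $P_\mu$ and $H_{\bar m}$ in place of $f_a$, $SP_\mu$ and
$H_{\bar n}\cap H_{\bar m}$.

By Proposition \ref{pieri}, $G_a$ is a sum of multiples of $P_\mu$, one
for each chain
\begin{equation*}
  \emptyset=\mu^0\subseteq\mu^1\subseteq\cdots\subseteq\mu^M=\mu
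\end{equation*}
in which $\mu^j/\mu^{j-1}$ is a strip with $a_j$ squares, horizontal for
$j\leq m$ and vertical for $j>m$. A horizontal strip creates at most one
new row, and a vertical strip adds at most one square to each row.
Therefore $\mu^j\subseteq S_1\cup\cdots\cup S_j$. It follows that
$\mu\in H_{\bar m}$ and
\begin{equation*}
  \hat\mu_{j+1}+\cdots+\hat\mu_M\leq|\mu|-|\mu^j|=a_{j+1}+\cdots+a_M,
\end{equation*}
with equality exactly when $\mu^j=\mu\cap(S_1\cup\cdots\cup S_j)$. Thus
$\hat\mu\preceq a$, and for $a=\hat\lambda$ precisely one chain ends in
$\lambda$, namely the one which adds $\lambda\cap S_j$ at step $j$.

At each step of this chain, the squares of $\mu^j$ that enter the Pieri
coefficient lie in the first $m$ rows. They include every square in
these rows at which $b_{\mu^j}$ and $b_{\mu^{j-1}}$ differ. The product
of the Pieri coefficients therefore telescopes, and together with the
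sign in $G_a$ it equals $\kappa_\lambda$.
\end{proof}

We let $V_{\bar m}\subseteq\Lambda_{\bar n,\theta}$ be the linear span
of the $SP_\lambda$ with $\lambda\in H_{\bar n}\cap H_{\bar m}$.

\begin{corollary}\label{basis}
For each $\lambda\in H_{\bar n}\cap H_{\bar m}$ let $F_\lambda$ be the
sum of $f_{\hat\lambda}$ and a linear combination of the $f_b$ with
$b\prec\hat\lambda$. Then the $F_\lambda$ form a basis of $V_{\bar m}$.
\end{corollary}

\begin{proof}
By Lemma \ref{triangular}, $F_\lambda-\kappa_\lambda SP_\lambda$ is a
linear combination of the basis elements $SP_\mu$ of $V_{\bar m}$ with
$\hat\mu\prec\hat\lambda$. There are finitely many such $\mu$ for each
$\lambda$, and $\kappa_\lambda\neq0$, so this triangular system is
invertible.
\end{proof}

\section{Polynomial eigenfunctions of deformed CMS operators}
In this section we read off the action of $\mathcal L$ on the $f_a$ and
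prove the basis theorem. We set
\begin{gather*}
  s_j=\theta v_j\Big(\sum_iw_i-\sum_{l<j}v_l\Big),\qquad a^+=a+s,\qquad
  E^{k\nu}_{jl}=(\nu+2-k)\epsilon_l-\nu\epsilon_j,\\
  \mathcal E(a)=\alpha_2\sum_j\frac{a_j(a_j+2s_j-1)}{v_j}+\gamma_1|a|.
\end{gather*}

\begin{lemma}\label{action}
For all $a\in\mathbb Z^M$,
\begin{equation}\label{Lf}
\begin{split}
  \mathcal Lf_a=\mathcal E(a)f_a
  &+\sum_j(a_j^+-1)\Big(\gamma_0+\frac{\alpha_1}{v_j}(a_j^+-1)\Big)
  f_{a-\epsilon_j}\\
  &+\sum_j\frac{\alpha_0}{v_j}(a_j^+-1)(a_j^+-2)f_{a-2\epsilon_j}\\
  &+\theta(1-\theta)\sum_{j<l}v_jv_l\sum_{k=0}^2\alpha_k
  \sum_{\nu\geq0}(2\nu+2-k)f_{a-E^{k\nu}_{jl}}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{fdef} by $z^{-s}$ gives
$\Psi=\sum_af_a(x)z^{-a^+}$. The series converges locally uniformly and
can be differentiated term by term. With $\gamma_{-1}=0$ we have
\begin{gather*}
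  \Big(\frac1{v_j}\partial_{z_j}\alpha(z_j)\partial_{z_j}
  -\gamma(z_j)\partial_{z_j}\Big)z_j^{-r}
  =r\sum_{k=0}^2\Big(\frac{\alpha_k}{v_j}(r+1-k)+\gamma_{k-1}\Big)
  z_j^{k-2-r},\\
  \frac{z_j^k+z_l^k}{(z_j-z_l)^2}
  =\delta_{k2}+\sum_{\nu\geq0}(2\nu+2-k)z^{-E^{k\nu}_{jl}}
  \qquad(j<l,\ k=0,1,2).
\end{gather*}
Comparing coefficients of $z^{-a^+}$ in Proposition \ref{identity} now
yields \eqref{Lf}, up to an extra term $c''f_a$ with $c''$ independent
of $a$. For $a=0$ we have $f_0=1$, $\mathcal L1=0$ and
$\mathcal E(0)=0$, while the remaining terms vanish by Lemma
\ref{triangular}. Hence $c''=0$.
\end{proof}

Collecting the terms of \eqref{Lf} with the same index, we write it as
\begin{equation}\label{Lt}
  \mathcal Lf_a=\mathcal E(a)f_a+\sum_{b\prec a}T(a,b)f_b.
\end{equation}
Only the finitely many $b\succeq0$ contribute. Let $\mathscr C$ be the
set of all finite sums, the empty sum included, of the shifts that
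occur. These are the vectors $E^{k\nu}_{jl}$ and $(2-k)\epsilon_j$ with
$\alpha_k\neq0$, and the $\epsilon_j$ if $\beta_0\neq0$. All of them are
$\succeq0$, and $T(a,b)=0$ unless $a-b\in\mathscr C$. For
$\lambda\in H_{\bar m}$ we introduce the finite set
\begin{equation*}
  I(\lambda)=\{b\succeq0:\hat\lambda-b\in\mathscr C\}.
\end{equation*}

\begin{definition}\label{admissible}
A partition $\lambda\in H_{\bar m}$ is $\bar m$-admissible if
$\mathcal E(b)\neq\mathcal E(\hat\lambda)$ for every
$b\in I(\lambda)$ other than $\hat\lambda$. In that case we put
\begin{equation*}
  P^{(\bar m)}_\lambda=\sum_{b\in I(\lambda)}u_\lambda(b)f_b,
\end{equation*}
where $u_\lambda(\hat\lambda)=1$ and the other coefficients are
determined recursively by
\begin{equation}\label{recursion}
  \big(\mathcal E(\hat\lambda)-\mathcal E(b)\big)u_\lambda(b)
  =\sum_{a\in I(\lambda),\ a\succ b}u_\lambda(a)T(a,b).
\end{equation}
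\end{definition}

\begin{remark}
Equation \eqref{recursion} is the recursion relation of
\cite[Section 6]{Hal}, with each coefficient labelled by the index of
the polynomial it multiplies. There $\mathscr C$ is replaced by a set
which contains it. Admissibility in that sense thus implies
admissibility in ours, and the additional coefficients vanish by
induction. So the polynomials $P^{(\bar m)}_\lambda$ are those of
\cite{Hal}, up to the choice of a non-zero leading coefficient.
\end{remark}

We can now prove the basis theorem.

\begin{theorem}[Halln\"as]\label{main}
Let $\theta$ be neither zero nor a negative rational number, and suppose
that every $\lambda\in H_{\bar n}\cap H_{\bar m}$ is
$\bar m$-admissible. Then
\begin{equation*}
  \mathcal LP^{(\bar m)}_\lambda
  =\mathcal E(\hat\lambda)P^{(\bar m)}_\lambda,
\end{equation*}
and the $P^{(\bar m)}_\lambda$ with
$\lambda\in H_{\bar n}\cap H_{\bar m}$ form a basis of
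\begin{equation*}
  V_{\bar m}=\mathbb C\langle SP_\lambda:
  \lambda\in H_{\bar n}\cap H_{\bar m}\rangle.
\end{equation*}
If $m\geq n$ and $\tilde m\geq\tilde n$, they form a basis of
$\Lambda_{\bar n,\theta}$.
\end{theorem}

\begin{proof}
If $a\in I(\lambda)$, $b\succeq0$ and $T(a,b)\neq0$, then
$b\in I(\lambda)$. So \eqref{Lt} expresses
$(\mathcal L-\mathcal E(\hat\lambda))P^{(\bar m)}_\lambda$ as a sum over
$b\in I(\lambda)$ of multiples of $f_b$, and every coefficient is zero
by \eqref{recursion}. The basis property is Corollary \ref{basis}. If
$m\geq n$ and $\tilde m\geq\tilde n$, then
$H_{\bar n}\subseteq H_{\bar m}$, and
$V_{\bar m}=\Lambda_{\bar n,\theta}$ by Theorem \ref{sv}.
\end{proof}

\section{Series expansions of the super Jack polynomials}
Here we take $\alpha(x)=x^2$ and $\beta=0$ and recover
\cite[Theorem 7.1]{Hal}. In this case $\mathcal L$ preserves degrees.
The set $\mathscr C$ is generated by the $\epsilon_{j+1}-\epsilon_j$, so
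it consists of all $a\succeq0$ with $|a|=0$. The following known fact
\cite{SV2} is a quick consequence of the above.

\begin{lemma}\label{eigen}
For $\mu\in H_{\bar n}\cap H_{\bar m}$ we have
$\mathcal LSP_\mu=\mathcal E(\hat\mu)SP_\mu$.
\end{lemma}

\begin{proof}
For every pair $\bar k$, the space $V_{\bar k}$ is spanned by the
corresponding polynomials $f_a$, by Lemma \ref{triangular} and Corollary
\ref{basis}. By Lemma \ref{action} it is invariant under $\mathcal L$.
If the square $(i,j)$ is not in $\mu$, then $\mu\in H_{(i-1,j-1)}$, and
no member of this set contains $(i,j)$. Hence $\mathcal LSP_\mu$
involves only $SP_\eta$ with $\eta\subseteq\mu$, and $\eta=\mu$ by
homogeneity. The eigenvalue is found by comparing coefficients of
$SP_\mu$ in \eqref{Lt} for $a=\hat\mu$.
\end{proof}

\begin{theorem}[Halln\"as]\label{series}
If $\lambda\in H_{\bar n}\cap H_{\bar m}$ is $\bar m$-admissible, then
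\begin{equation*}
  \kappa_\lambda SP_\lambda=f_{\hat\lambda}+\sum_{r\geq1}\ \sum\ f_{b^r}
  \prod_{i=1}^r\frac{2\theta(1-\theta)\nu_iv_{j_i}v_{l_i}}
  {\mathcal E(\hat\lambda)-\mathcal E(b^i)},\qquad
  b^i=\hat\lambda-\sum_{h=1}^i\nu_h(\epsilon_{l_h}-\epsilon_{j_h}),
\end{equation*}
where the inner sum is over all $j_i<l_i$ and $\nu_i\geq1$,
$i=1,\ldots,r$, with $b^r\succeq0$.
\end{theorem}

\begin{proof}
Iterating \eqref{recursion} shows that the right-hand side is
$P^{(\bar m)}_\lambda$. By Lemma \ref{triangular},
$P^{(\bar m)}_\lambda-\kappa_\lambda SP_\lambda$ is a linear combination
of the $SP_\mu$ with $\hat\mu\in I(\lambda)$ and $\mu\neq\lambda$. This
difference is annihilated by $\mathcal L-\mathcal E(\hat\lambda)$, as
the proof of Theorem \ref{main} and Lemma \ref{eigen} show. Each of
these $SP_\mu$ has eigenvalue
$\mathcal E(\hat\mu)\neq\mathcal E(\hat\lambda)$, so the difference is
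zero.
\end{proof}

\begin{remark}
The constant $\kappa_\lambda$ agrees with \cite[Lemma 5.2]{Hal}. In
\cite[Theorem 7.1]{Hal} it appears as
$\prod_{\square\in\lambda}b_\lambda(\square)$, which is its value when
$\lambda_{m+1}=0$. As an example, let $\bar m=(1,1)$ and
$\lambda=(1,1)$. Then $f_{(1,1)}=\varphi(g_2-g_1e_1)$ and
$f_{(2,0)}=\varphi(g_2)$, and the theorem reads
\begin{equation*}
  -\frac{2\theta}{1+\theta}\varphi(e_2)
  =f_{(1,1)}+\frac{1-\theta}{1+\theta}f_{(2,0)}.
\end{equation*}
\end{remark}

\section{Concluding remarks}
The proof of Theorem \ref{main} rests on Proposition \ref{identity} and
Lemma \ref{triangular}. It uses no Cauchy identity, scalar product,
duality or skew function, and no super Jack polynomial in the auxiliary
variables.

As in \cite{Hal}, admissibility remains a hypothesis. It is automatic
when $\alpha_2=0$ and $\beta_1\neq0$, since then
$\mathcal E(a)=\beta_1|a|$ and $|a|>0$ for every non-zero
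$a\in\mathscr C$. A further sufficient condition is given in
\cite[Proposition 6.2]{Hal}.

We have not used the statement \cite[Proposition 6.1]{Hal} that the
suitably normalised $P^{(\bar m)}_\lambda$ do not depend on $\bar m$. It
needs a restriction when $\alpha_2=0$, because the part of
$P^{(\bar m)}_\lambda$ of highest degree is then $f_{\hat\lambda}$. For
$\lambda=(1,1)$ this part is
$\frac12\theta^2\varphi((2-\theta)p_1^2-p_2)$ if $\bar m=(2,0)$ and
$\frac12\varphi(p_1^2-p_2)$ if $\bar m=(0,1)$, and these are not
proportional when $\theta\neq1$ and $n\geq2$. Theorem \ref{main}, in
which $\bar m$ is fixed, is not affected.

\end{document}
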